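\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Chains of Asymptotic Models in Tsirelson Type Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{depth} of a Banach space is the least number of times that one must
pass to an asymptotic model in order to arrive at $c_0$ or some $\ell_r$.
Halbeisen and Odell asked whether it is always finite. We determine its
possible values and show that they occur hereditarily. For every
$d\in\{1,2,\dots,\infty\}$ there is a uniformly convex space $X$ with an
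unconditional basis such that every infinite dimensional subquotient of $X$ or
$X^*$ has depth exactly $d$. No chain can be shortened by taking subspaces,
quotients or duals between its steps. The same spaces separate the finite order
spreading models hereditarily.
\end{abstract}
\maketitle

Spreading models, and the more general asymptotic models of Halbeisen and Odell
\cite{HO}, are infinite dimensional limit objects attached to a Banach space.
In view of Krivine's theorem \cite{K}, one may hope to obtain a classical
sequence space by forming such limits repeatedly. A \emph{chain of length} $n$
is a sequence of spaces $Z_0,\dots,Z_n$ in which every term after the first is
an asymptotic model of its predecessor. The \emph{depth} of $Z$ is the least
length of a chain that starts at $Z$ and ends at a space isomorphic to $c_0$ or
to some $\ell_r$, $1\le r<\infty$. It is $\infty$ if there is no such chain.
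Problem 6.5 of \cite{HO} asks whether the depth is always finite. We solve this
problem in quantitative form, by finding all the values of the depth.

Odell and Schlumprecht \cite{OS} constructed a space none of whose spreading
models contains $c_0$ or $\ell_r$. Argyros, Kanellopoulos and Tyros \cite{AKT}
obtained the same conclusion for iterated spreading models. Calder\'on-Garc\'ia
and Garc\'ia-Ferreira \cite{CG} then answered Problem 6.5 negatively for chains
generated by block or weakly null arrays. In reflexive spaces the latter
restriction is harmless, so the bare negative answer should be credited to
them. What their result leaves undecided is how long a chain must be when one
does exist. For a prescribed spreading model, questions of this kind were
settled by Beauzamy and Maurey \cite{BM} and by Argyros and Motakis \cite{AM}.
For asymptotic models, the space of \cite{AOST} has depth one although it has
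no $c_0$ or $\ell_r$ spreading model (see \cite{HO}). We know of no earlier
example of finite depth greater than one.

Given $d\in\N\cup\{\infty\}$ and $1<p<q<\infty$, we construct a $p$-convex and
$q$-concave space $X$ with a $1$-unconditional basis, all of whose infinite
dimensional subquotients have depth $d$. The proof has two halves. In \S2 we
show that fewer than $d$ steps never lead from $X$ to $c_0$ or $\ell_r$, even
if subspaces, quotients and duals may be taken at no cost. In \S3 we show that,
for finite $d$, exactly $d$ steps lead from any subquotient of $X$ to $\ell_p$,
and from its dual to $\ell_{p'}$.

The norm is modelled on that of \cite{OS}, with the outer $\ell_2$-sum replaced
by a norm built on a variant of the plegma families of \cite{AKT}. Interlaced
limits, and the idea of representing an iterated model by a multiply indexed
family in the original space, also come from \cite{AKT} and \cite{CG}. The use
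of long averages in \S3 goes back to \cite{S} and \cite{GM}.

\section{Preliminaries}

All Banach spaces, including subspaces and quotients, are real, separable and
infinite dimensional. A \emph{subquotient} is a quotient of a subspace. The
exponent conjugate to $r$ is $r'$. The restriction of a vector $x$ to a set $E$
of coordinates is $Ex$. Finite sets are \emph{successive}, $E<F$, if
$\max E<\min F$, and vectors are successive if their supports are. The set of
$m$-element subsets $s=\{s(1)<\dots<s(m)\}$ of $\N$ is denoted by $[\N]^m$.

\bigskip
\noindent\textbf{Asymptotic models}

A space $E$ with a normalized basis $(e_i)$ is an \emph{asymptotic model} of
$Z$ if there is an array $(x^i_l)$ in $Z$, whose rows $(x^i_l)_l$ are
normalized basic sequences, such that for all $N$ and all scalars $a_i$,
\begin{equation}\label{model}
\Big\|\sum_{i=1}^N a_ix^i_{l_i}\Big\|\longrightarrow
\Big\|\sum_{i=1}^N a_ie_i\Big\|
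\quad\text{as } l_1\to\infty,\ l_1<\dots<l_N .
\end{equation}
If all rows are equal, one obtains a \emph{spreading model}. In \cite{HO} the
array is also required to be uniformly basic. Our lower bounds do not need
this, and the models that we construct satisfy it. Indeed, by \cite[\S3]{HO},
every array with normalized weakly null rows has a subsequence of columns that
is uniformly basic and generates an asymptotic model.

An asymptotic model of $Z$ is finitely representable in $Z$, so it is
superreflexive if $Z$ is. If $Z$ is reflexive, the rows are weakly null. In
that case $(e_i)$ is suppression $1$-unconditional: to delete the $i$th term in
(\ref{model}), let $l_i$ run through many values and take a convex combination
of the $x^i_{l_i}$ of small norm.

\bigskip
\noindent\textbf{Families and their growth}

Fix a free ultrafilter $\U$ on $\N$, and let $\lim_l$ denote the limit along
$\U$. A \emph{$k$-family} in $Z$ is a bounded map $z:\N^k\to Z$. For $k\ge1$ we
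write $t\in\N^k$ as $(t',l)$, where $l=t(k)$. The family is \emph{null} if
$z(t',l)\to0$ weakly along $\U$ for every $t'$. For a bounded function $\Phi$
of $t_1,\dots,t_n\in\N^k$, put
\[
\Lim\Phi=\lim_{t_1(1)}\cdots\lim_{t_n(1)}\ \lim_{t_1(2)}\cdots\lim_{t_n(2)}\
\cdots\ \lim_{t_1(k)}\cdots\lim_{t_n(k)}\Phi(t_1,\dots,t_n).
\]
This is the limit along an ultrafilter on $(\N^k)^n$. A statement holds
\emph{almost always} if it holds on a member of that ultrafilter. Variables on
which $\Phi$ does not depend may be dropped. The \emph{growth} of $z$ is the
subadditive function
\[
\gamma_z(n)=\Lim\|z(t_1)+\dots+z(t_n)\|,\qquad \gamma_z(0)=0.
\]

Suppose that $Z$ has a basis. We call $z$ a \emph{block family} if each $z(t)$
is supported in a nonempty finite interval $I(t)$, where
$\lim_l\min I(t',l)=\infty$ for every $t'$. Then $I(t_1)<\dots<I(t_n)$ almost
always.

\begin{lem}\label{block}
Let $z$ be a $k$-family in a space with a basis. Suppose that $z(t',l)\to0$
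coordinatewise along $\U$ for every $t'$. Then there are nonempty finite
intervals $I(t)$ such that, for every $t'$,
\[
\lim_l\min I(t',l)=\infty,\qquad \lim_l\|z(t',l)-I(t',l)z(t',l)\|=0.
\]
In particular, every null family has the same growth as some block family.
\end{lem}

\begin{proof}
Let $R$ be the largest integer in $[1,l]$ with $\|[1,R]z(t',l)\|\le1/R$, or $0$
if there is none. Then $\lim_lR=\infty$. Choose $R'>R$ with
$\|(R',\infty)z(t',l)\|\le1/l$, and take $I(t',l)=(R,R']$.
\end{proof}

\noindent\textbf{The spaces}

For a lattice norm $\|\cdot\|_A$ on functions on a countable set and
$0<\lambda<1$, the formula
\[
\|y\|_{A[\lambda]}=\inf\{\|u\|_A^{\lambda}\|v\|_{\ell_1}^{1-\lambda}:
u,v\ge0,\ |y|\le u^\lambda v^{1-\lambda}\}
\]
defines a lattice norm, the Calder\'on product of $A$ with $\ell_1$ \cite{C}.

A finite set $P\subseteq[\N]^m$ is \emph{separated} if its members have
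distinct first elements and
\[
s(i)<\tilde s(i+1)\qquad(s,\tilde s\in P,\ 1\le i<m).
\]
Note that every finite subset of $[\N]^1$ is separated.

For the rest of the paper, fix $d\in\N\cup\{\infty\}$ and $1<p<q<\infty$. If
$d<\infty$, let $\Gamma=[\N]^{d+1}$, let $\cP$ be the collection of separated
subsets of $\Gamma$, and put $K=(2d+2^{d+2})^{1/2}$. If $d=\infty$, let
$\Gamma=[\N]^1$, let $\cP$ consist of the sets with at most one member, and put
$K=\sqrt2$. For functions on $\Gamma$, define
\[
\|u\|_C=\sup_{P\in\cP}\sum_{s\in P}|u(s)|,\qquad G=C[1/2].
\]
The Cauchy--Schwarz inequality and the bound $\|\cdot\|_C\le\|\cdot\|_{\ell_1}$
give
\begin{equation}\label{G}
\|g\|_C\le\|g\|_G\le\|g\|_{\ell_1}.
\end{equation}
Fix an enumeration of $\Gamma$. When members of $\Gamma$ are denoted by
$\kappa$ or $\iota$, they are identified with positive integers by means of it.

Let $\theta_\kappa=4^{-\kappa}$, so that $\sum\theta_\kappa=1/3$. Starting with
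$n_0=1$, choose $\rho_\kappa\in[1/2,1)$ and then an integer
$n_\kappa>n_{\kappa-1}$ so that
\begin{equation}\label{param}
n_{\kappa-1}^{1-\rho_\kappa}\le2,\qquad
\theta_\kappa^{-1}\le n_\kappa^{1/\kappa},\qquad
3(1+K+n_{\kappa-1})n_\kappa^{\rho_\kappa}\le\theta_\kappa n_\kappa .
\end{equation}
Let $Y$ be the completion of $c_{00}$ under a lattice norm satisfying
\begin{equation}\label{Y}
\|y\|_Y=\max\big\{\|y\|_{c_0},\ \|(|y|_\kappa)_{\kappa\in\Gamma}\|_G\big\},
\qquad
|y|_\kappa=\theta_\kappa\max\sum_{i=1}^{n_\kappa}\|E_iy\|_Y,
\end{equation}
where the last maximum is over successive intervals $E_1,\dots,E_{n_\kappa}$.
Such a norm is obtained as in \cite{FJ,OS}, by iterating the right hand side
starting from the $c_0$-norm. The iterates increase and, by (\ref{G}), stay
below the $\ell_1$-norm. Their limit satisfies (\ref{Y}) by (\ref{G}) and
dominated convergence in $\ell_1(\Gamma)$.

Finally, put $\lambda=1-p/q$, and let $X$ be the completion of $c_{00}$ under
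\[
\|x\|=\big\||x|^p\big\|_{Y[\lambda]}^{1/p}.
\]
By rescaling and compactness, every $x\in c_{00}$ has a \emph{factorization}.
By this we mean a pair $u,v\ge0$, supported in $\supp x$, with
$|x|^p\le u^\lambda v^{1-\lambda}$ and $\|u\|_Y,\|v\|_{\ell_1}\le\|x\|^p$. If
disjointly supported vectors $x_j$ have factorizations $(u_j,v_j)$, then
\begin{equation}\label{upper}
\Big\|\sum x_j\Big\|^p\le
\Big\|\sum u_j\Big\|_Y^\lambda\Big(\sum\|x_j\|^p\Big)^{1-\lambda}
\le\sum\|x_j\|^p .
\end{equation}

\begin{lem}\label{basic}
The space $X$ is $p$-convex and $q$-concave with constants $1$, and hence
uniformly convex and uniformly smooth. Moreover, let $P\in\cP$, and let
$x^*_{\kappa,i}\in B_{X^*}$, for $\kappa\in P$ and $i\le n_\kappa$, be supported
in pairwise disjoint finite intervals. Then
\begin{equation}\label{dual}
\Big\|\sum_{\kappa\in P}b_\kappa\theta_\kappa^{\lambda/p}n_\kappa^{-1/p'}
\sum_{i=1}^{n_\kappa}x^*_{\kappa,i}\Big\|\le\|(b_\kappa)\|_{\ell_{p'}} .
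\end{equation}
\end{lem}

\begin{proof}
As a $p$-convexification, $X$ is $p$-convex. Put $r=q/p=1/(1-\lambda)$. If
$(\sum|y_j|^r)^{1/r}\le u^\lambda v^{1-\lambda}$, then
$|y_j|\le u^\lambda v_j^{1-\lambda}$, where $v_j=v|y_j|^r/\sum_i|y_i|^r$ and
$0/0=0$. Hence
$\sum\|y_j\|_{Y[\lambda]}^r\le\|u\|_Y^{\lambda r}\|v\|_{\ell_1}$. So
$Y[\lambda]$ is $r$-concave and $X$ is $q$-concave. Uniform convexity and
smoothness follow from \cite[Theorem 1.f.1]{LT}.

Let $E_{\kappa,i}$ be the given intervals, and let $(u,v)$ be a factorization
of $x\in c_{00}$. By H\"older's inequality, (\ref{G}) and (\ref{Y}),
\[
\sum_{\kappa,i}\theta_\kappa^\lambda\|E_{\kappa,i}x\|^p
\le\sum_{\kappa,i}(\theta_\kappa\|E_{\kappa,i}u\|_Y)^\lambda
\|E_{\kappa,i}v\|_{\ell_1}^{1-\lambda}
\le\Big(\sum_{\kappa\in P}|u|_\kappa\Big)^\lambda\|v\|_{\ell_1}^{1-\lambda}
\le\|x\|^p .
\]
Since $|x^*_{\kappa,i}(x)|\le\|E_{\kappa,i}x\|$, another application of
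H\"older's inequality gives (\ref{dual}).
\end{proof}

\section{A lower bound for the depth}

In this section we prove that the classical sequence spaces lie at least $d$
steps away from $X$.

\medskip
\noindent\textbf{Definition.} A space is \emph{$e$-derived} from $X$ if it is
obtained from $X$ by passing finitely many times to an isomorphic copy, a
subspace, a quotient, the dual or an asymptotic model, with exactly $e$
passages of the last kind.

\begin{thm}\label{lower}
Let $V$ be $e$-derived from $X$, where $e<d$. Then no spreading model of $V$ is
equivalent to the unit vector basis of $c_0$ or of $\ell_r$, $1\le r<\infty$.
In particular, $V$ contains none of these spaces.
\end{thm}

The case $d=\infty$ has an immediate consequence.

\begin{cor}
There is a nonempty class of superreflexive spaces which is closed under
isomorphisms, subspaces, quotients, duals and asymptotic models, and which
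contains no $\ell_r$.
\end{cor}

We first lift null families from a derived space back to $X$ or $X^*$. Each
asymptotic model costs one additional index. We then estimate the growth of
families with at most $d$ indices, in $G$, $Y$ and $X$ in turn.

\medskip
\noindent\textbf{Definition.} Write $V\preceq_eZ$ if for every $k\ge1$ and
every null $k$-family $w$ in $V$, there is a null $(k+e)$-family $z$ in $Z$
with $\gamma_w\le\gamma_z$.

\medskip
Clearly $V\preceq_aU\preceq_bZ$ implies $V\preceq_{a+b}Z$.

\begin{lem}\label{lift}
Let $Z$ be superreflexive.
\begin{enumerate}
\item[(a)] If $V$ is isomorphic to a subspace or a quotient of $Z$, then
$V\preceq_0Z$ and $V^*\preceq_0Z^*$.
\item[(b)] If $E$ is an asymptotic model of $Z$, then $E\preceq_1Z$ and
$E^*\preceq_1Z^*$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Isomorphisms and subspaces present no difficulty. For a null family in a
quotient, choose a bounded lifting $z$, and subtract from $z(t',l)$ its weak
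limit in $l$. This limit lies in the kernel of the quotient map, so the result
is a null lifting. Duality exchanges subspaces and quotients, which gives the
statement for $V^*$.

(b) Let $(x^i_l)$ generate the basis $(e_i)$ of $E$. For a finitely supported
$u=\sum a_ie_i$, put $u[l]=\sum a_ix^i_{l+i}$. Then $(u[l])_l$ is weakly null.
By (\ref{model}), for successive $u_1,\dots,u_n$,
\begin{equation}\label{realize}
\lim_{l_1}\cdots\lim_{l_n}\Big\|\sum u_j[l_j]\Big\|=\Big\|\sum u_j\Big\|.
\end{equation}
By Lemma \ref{block}, it is enough to lift a block family $w$ in $E$. Put
$z(t,l)=w(t)[l]$ if this vector has norm at most $\|w(t)\|+1$, and $z(t,l)=0$
otherwise. For each $t$, the first case occurs for all large $l$. Thus $z$ is a
null $(k+1)$-family, and $\gamma_z=\gamma_w$ by (\ref{realize}).

Since $E$ is reflexive, $(e_i^*)$ is a basis of $E^*$. Let $g\in E^*$ be
finitely supported. For all large $l$, (\ref{model}) and the Hahn--Banach
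theorem give $f_l\in Z^*$ such that $\|f_l\|\le2\|g\|$ and
$f_l(x^i_{l+i})=g(e_i)$ for $i\in\supp g$. Put $f_l=0$ for the remaining $l$.
Let $f$ be the weak limit of $(f_l)$ along $\U$, and set $g[l]=f_l-f$. Then
$\|g[l]\|\le4\|g\|$, and $g[l]\to0$ weakly along $\U$. As the rows are weakly
null, $\lim_lg[l](u[l])=g(u)$ whenever $\supp u\subseteq\supp g$.

Let $g_1,\dots,g_n$ be successive. By suppression unconditionality, there are
$u_j\in E$ with $\supp u_j\subseteq\supp g_j$, $\|\sum u_j\|\le1$ and
$\sum g_j(u_j)=\|\sum g_j\|$. For $i\ne j$, the iterated limit of
$g_i[l_i](u_j[l_j])$ is $0$, because the factor with the inner index is weakly
null. Together with (\ref{realize}), this gives
\[
\lim_{l_1}\cdots\lim_{l_n}\Big\|\sum g_j[l_j]\Big\|\ge\Big\|\sum g_j\Big\|.
\]
Hence, for a block family $w$ in $E^*$, the null family $z(t,l)=w(t)[l]$
satisfies $\gamma_w\le\gamma_z$.
\end{proof}

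The next lemma says that a $k$-family of measures is concentrated on one fixed
and $k$ moving intervals.

\begin{lem}\label{windows}
Let $k\ge0$, let $\nu$ be a $k$-family of nonnegative elements of $\ell_1$, and
let $\delta>0$. There are a nonempty finite initial interval $I_0$ and nonempty
finite intervals $I_h(t)$, $1\le h\le k$, with the following properties.
\begin{enumerate}
\item[(a)] $I_h(t)$ depends only on $t(1),\dots,t(h)$, and
$\lim_{t(h)}\min I_h(t)=\infty$ for all values of $t(1),\dots,t(h-1)$.
\item[(b)] Almost always, the mass of $\nu(t)$ outside
$I_0\cup I_1(t)\cup\dots\cup I_k(t)$ is less than $\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
The case $k=0$ is clear. For $k\ge1$, let $\nu'(t')$ be the coordinatewise
limit of $\nu(t',l)$ along $\U$. The inductive hypothesis, applied to $\nu'$
and $\delta/2$, provides $I_0,\dots,I_{k-1}$. Lemma \ref{block}, applied to
$\nu(t',l)-\nu'(t')$, provides $I_k$. Outside $I_k(t)$, the $\ell_1$-distance
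between $\nu(t)$ and $\nu'(t')$ is almost always less than $\delta/2$. This
proves (b).
\end{proof}

\begin{prop}\label{outer}
Let $k\in\N$, $k\le d$, and let $g$ be a $k$-family in the unit ball of $G$.
For every $\varepsilon>0$ there is a finite set $F\subseteq\Gamma$ such that
for all $n$,
\[
\Lim\Big\|(\Gamma\setminus F)\sum_{j=1}^ng(t_j)\Big\|_G
\le\varepsilon n+K\sqrt n .
\]
\end{prop}

\begin{proof}
Choose $u(t),v(t)\ge0$ with $|g(t)|\le(u(t)v(t))^{1/2}$, $\|u(t)\|_C\le1$ and
$\|v(t)\|_{\ell_1}\le2$. Apply Lemma \ref{windows}, with
$\delta=\varepsilon^2$, to the family
\[
\nu(t)(a)=\sum_{s\in\Gamma,\ a\in s}v(t)(s)\qquad(a\in\N).
\]
Let $F$ be the set of $s\in\Gamma$ contained in $I_0$, and let $S(t)$ be the
set of $s\in\Gamma$ contained in $I_0\cup I_1(t)\cup\dots\cup I_k(t)$. Almost
always, $v(t)$ has mass less than $\varepsilon^2$ outside $S(t)$, and so
\begin{equation}\label{offS}
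\|(\Gamma\setminus S(t))g(t)\|_G\le\varepsilon .
\end{equation}
Fix $n$. By Lemma \ref{windows}(a), almost always
\begin{equation}\label{order}
I_0<I_1(t_1)<\dots<I_1(t_n)<I_2(t_1)<\dots<I_k(t_n).
\end{equation}
The sets $S_j=S(t_j)\setminus F$ are then pairwise disjoint. Put
$\bar u=\sum S_ju(t_j)$ and $\bar v=\sum S_jv(t_j)$. We have
$|\sum S_jg(t_j)|\le(\bar u\bar v)^{1/2}$ and $\|\bar v\|_{\ell_1}\le2n$. In
view of (\ref{offS}), it remains to prove the following.

\medskip
\noindent\underline{Claim.} Almost always, $\|\bar u\|_C\le K^2/2$.

\medskip
For $d=\infty$ this follows from disjointness, so assume that $d<\infty$. A
\emph{type} is a pair $\tau=(s_0,A)$, where $s_0\subseteq I_0$,
$A\subseteq\{1,\dots,k\}$ and $|s_0|+|A|=d+1$. There are finitely many types.
Since $k\le d$, the set $s_0$ is never empty. When
$I_0<I_1(t)<\dots<I_k(t)$, say that $s\in\Gamma$ has type $\tau$ at $t$ if it
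consists of $s_0$ and one point of $I_h(t)$ for each $h\in A$. Let
$c_\tau(t)\in[0,1]$ be the maximum of $u(t)(s)$ over these $s$. The number
$\Lim c_\tau(t_j)$ does not depend on $j$. So, almost always,
\begin{equation}\label{types}
c_\tau(t_j)\le c_\tau(t_1)+|I_0|^{-1}\quad\text{for all $\tau$ and $j$}.
\end{equation}

Assume (\ref{order}) and (\ref{types}), and let $P$ be separated. Call $j$
\emph{exceptional} if some $s\in P\cap S_j$ has two points in the same interval
$I_h(t_j)$, $h\ge1$. This interval then contains $s(i)$ and $s(i+1)$ for some
$i\le d$. It therefore contains $b_i=\max_{\tilde s\in P}\tilde s(i)$, because
$s(i)\le b_i<s(i+1)$. By (\ref{order}), at most $d$ indices $j$ are
exceptional. Each of them contributes at most $\|u(t_j)\|_C\le1$ to
$\sum_{s\in P}\bar u(s)$.

If $j$ is not exceptional, every $s\in P\cap S_j$ has a type $(s_0,A)$ at
$t_j$. Fix $A$, and let $P_A$ consist of all such $s$, over all nonexceptional
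$j$, with this second component. The members of $P_A$ have distinct first
elements, which lie in $I_0$. Hence $|P_A|\le|I_0|$. Replace each $s\in P_A$,
of type $\tau$, by a set $s^*$ of type $\tau$ at $t_1$ with
$u(t_1)(s^*)=c_\tau(t_1)$. The first $d+1-|A|\ge1$ elements of each set are
unchanged and lie in $I_0$. The others now lie, one each, in the successive
intervals $I_h(t_1)$, $h\in A$. So the sets $s^*$ are distinct and form a
separated set. By (\ref{types}),
\[
\sum_{s\in P_A}\bar u(s)\le\sum_{s\in P_A}u(t_1)(s^*)+1\le2 .
\]
There are at most $2^d$ sets $A$. Therefore
$\sum_{s\in P}\bar u(s)\le d+2^{d+1}=K^2/2$.
\end{proof}

Part (b) of the next proposition is recorded for use in \S3. It depends on the
fact that $K$ is the same for all families.

\begin{prop}\label{inner}
Let $k\in\N$, $k\le d$, and let $u$ be a block $k$-family in the unit ball of
$Y$.
\begin{enumerate}
\item[(a)] $\gamma_u(n)=o(n)$.
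\item[(b)] Suppose that $k=1$, and that $u(l)$ is an average of $N_l$
successive vectors of $B_Y$, where $N_l\to\infty$. Then
$\gamma_u(n_\kappa)\le3\theta_\kappa n_\kappa$ for all $\kappa$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\gamma=\gamma_u$ and
$\varphi_\kappa(n)=\Lim|u(t_1)+\dots+u(t_n)|_\kappa$. By (\ref{Y}),
$g(t)=(|u(t)|_\kappa)_\kappa$ lies in the unit ball of $G$. Given
$\varepsilon>0$, take $F$ as in Proposition \ref{outer}. We use (\ref{G}) on
$F$, and the triangle inequality for $|\cdot|_\kappa$ off $F$. Since the
$u(t_j)$ are almost always successive, (\ref{Y}) gives
\begin{equation}\label{main}
\gamma(n)\le1+\sum_{\kappa\in F}\varphi_\kappa(n)+\varepsilon n+K\sqrt n
\quad\text{for all }n.
\end{equation}
Let $I(t)$ be the intervals of the block family $u$. When the $I(t_j)$ are
successive, any interval contains a run of consecutive $I(t_j)$ and meets at
most two others. There are only finitely many choices of runs, so
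\begin{equation}\label{split}
\varphi_\kappa(n)\le\theta_\kappa\Big(2n_\kappa+
\max\Big\{\sum_{i=1}^{n_\kappa}\gamma(a_i):a_i\ge0,\ \sum a_i\le n\Big\}\Big).
\end{equation}

(a) By subadditivity, $c=\lim\gamma(n)/n$ exists. Choose $D$ such that
$\gamma(a)\le(c+\varepsilon)a+D$ for all $a\ge0$. By (\ref{split}),
\[
\varphi_\kappa(n)\le\theta_\kappa\big((c+\varepsilon)n+(D+2)n_\kappa\big).
\]
Divide (\ref{main}) by $n$ and let $n\to\infty$. We obtain
$c\le(c+\varepsilon)/3+\varepsilon$. As $\varepsilon$ is arbitrary, $c=0$.

(b) The same counting argument gives
$|u(l)|_\iota\le\theta_\iota(1+2n_\iota/N_l)$. Hence
$\varphi_\iota(n)\le\theta_\iota n$ for all $\iota$ and $n$. Fix $\kappa$, put
$\rho=\rho_\kappa$, and let $D\ge0$ be the least constant such that
\[
\gamma(a)\le2\theta_\kappa a+Da^\rho\qquad(0\le a\le n_\kappa).
\]
Let $1\le n\le n_\kappa$. For $\iota<\kappa$, concavity and (\ref{param}) show
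that the maximum in the bound (\ref{split}) for $\varphi_\iota(n)$ is at most
\[
2\theta_\kappa n+Dn_\iota^{1-\rho}n^\rho\le2\theta_\kappa n+2Dn^\rho .
\]
In (\ref{main}), use this estimate for $\iota<\kappa$, and use
$\varphi_\iota(n)\le\theta_\iota n$ for $\iota\ge\kappa$. The resulting bound
does not involve $F$, so we may let $\varepsilon\to0$. Thus
\begin{align*}
\gamma(n)&\le1+K\sqrt n+\tfrac13\big(2n_{\kappa-1}+2\theta_\kappa n+2Dn^\rho\big)
+\tfrac43\theta_\kappa n\\
&\le2\theta_\kappa n+\big(1+K+n_{\kappa-1}+\tfrac23D\big)n^\rho .
\end{align*}
By minimality, $D\le3(1+K+n_{\kappa-1})$. The last condition in (\ref{param})
now gives $\gamma(n_\kappa)\le3\theta_\kappa n_\kappa$.
\end{proof}

\begin{lem}\label{growth}
Let $k\in\N$.
\begin{enumerate}
\item[(a)] If $k\le d$, every null $k$-family $z$ in $X$ satisfies
$\gamma_z(n)=o(n^{1/p})$.
\item[(b)] Every null $k$-family $z^*$ in $X^*$ satisfies
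$\gamma_{z^*}(n_\kappa)=O(n_\kappa^{1/p'+1/\kappa})$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{block} and homogeneity, it is enough to treat block families in
the unit ball. For (a), let $(u(t),v(t))$ be a factorization of $z(t)$. Then
$u$ is a block family in $B_Y$. By (\ref{upper}) and Proposition
\ref{inner}(a), $\gamma_z(n)^p\le\gamma_u(n)^\lambda n^{1-\lambda}=o(n)$. For
(b), apply (\ref{dual}) with $P=\{\kappa\}$, and note that
$\theta_\kappa^{-\lambda/p}\le n_\kappa^{1/\kappa}$ by (\ref{param}).
\end{proof}

\begin{lem}\label{product}
Let $w=(w_l)$ be a normalized weakly null sequence in a reflexive space $V$.
There is a null $1$-family $w^*$ in $V^*$ with $\gamma_w(n)\gamma_{w^*}(n)\ge n$
for all $n$.
\end{lem}

\begin{proof}
Choose norm one functionals $f_l$ with $f_l(w_l)=1$. Let $f$ be their weak
limit along $\U$, and put $w_l^*=f_l-f$. Then $\Lim w^*_{l_i}(w_{l_j})$ equals
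$1$ if $i=j$, and $0$ otherwise. Sum over $i,j\le n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
All spaces derived from $X$ are superreflexive. By Lemma \ref{lift} and
induction on the number of operations, either $V\preceq_eX$ and
$V^*\preceq_eX^*$, or $V^*\preceq_eX$ and $V\preceq_eX^*$.

Suppose that a normalized basic sequence $w$ in $V$ has a spreading model
equivalent to the unit vector basis of $\ell_r$, where $r=\infty$ stands for
$c_0$. Then $w$ is weakly null, and $\gamma_w(n)$ is equivalent to $n^{1/r}$.
The family $w^*$ of Lemma \ref{product} has growth at least a positive multiple
of $n^{1/r'}$. Lift both families. After exchanging $r$ and $r'$ if necessary,
we obtain $c>0$ and null $(e+1)$-families $z$ in $X$ and $z^*$ in $X^*$ with
\[
\gamma_z(n)\ge cn^{1/r},\qquad\gamma_{z^*}(n)\ge cn^{1/r'}\qquad(n\in\N).
\]
Since $e+1\le d$, Lemma \ref{growth} gives $1/r<1/p$ and $1/r'\le1/p'$. Adding
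these inequalities gives $1<1$, a contradiction.
\end{proof}

\section{Subquotients that reach $\ell_p$ in $d$ steps}

We now show that the bound of \S2 is attained in every subquotient. Throughout
the section, $Q=Z/W$ is a subquotient of $X$, where $W\subseteq Z\subseteq X$
and $W$ may have any dimension. We denote by $W^\perp$ the annihilator of $W$
in $X^*$.

\begin{thm}\label{reach}
Let $d<\infty$. There is a chain of length $d$ from $Q$ to a space isomorphic
to $\ell_p$. There is also a chain of length $d$ from $Q^*$ to a space
isomorphic to $\ell_{p'}$.
\end{thm}

The subquotients of $X^*$ are the duals of the subquotients of $X$, and all
these spaces are $0$-derived from $X$. So Theorems \ref{lower} and \ref{reach}
give the result announced in the introduction.

\begin{cor}\label{depth}
For every $d\in\N\cup\{\infty\}$ and all $1<p<q<\infty$, there is a uniformly
convex, $p$-convex and $q$-concave space $X$ with a $1$-unconditional basis
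such that every subquotient of $X$ or $X^*$ has depth exactly $d$.
\end{cor}

The proof of Theorem \ref{reach} starts by locating long averages in $Q$,
together with functionals that norm them. Sums of $n_\kappa$ such averages then
carry the combinatorics of $\Gamma$ into $Q$.

\begin{lem}\label{average}
Let $N\ge2$, $R\in\N$ and $\delta>0$. There are $x\in X$ and $x^*\in X^*$,
supported in a finite interval to the right of $R$, such that
\begin{enumerate}
\item[(a)] $x$ is a sum of $N$ successive vectors of norm at most $4N^{-1/p}$,
\item[(b)] $\|x^*\|\le3$ and $x^*(x)\ge1/2$,
\item[(c)] $\dist(x,Z)<\delta$ and $\dist(x^*,W^\perp)<\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a normalized basic sequence $(w_l)$ in $Q$ that generates a spreading
model. Its growth $\gamma$ is nondecreasing, by suppression unconditionality.
We have $Q^*\preceq_0X^*$, so Lemmas \ref{product} and \ref{growth}(b) give
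$c>0$ such that
\begin{equation}\label{large}
\gamma(n_\kappa)\ge cn_\kappa^{1/p-1/\kappa}\quad\text{for all }\kappa .
\end{equation}
It follows that $\gamma(NM)^p\ge\frac N2\gamma(M)^p$ for some $M$. Otherwise
$\gamma(N^h)^p\le(N/2)^h$ for all $h$. Then $\gamma(n)^p\le Nn^{1-\beta}$ for
all $n$, where $\beta=\log_N2>0$, contrary to (\ref{large}).

Put $\bar w_l=\gamma(NM)^{-1}\sum_{i=1}^Mw_{lM+i}$. This sequence is weakly
null, and its norms converge to a number at most $(2/N)^{1/p}$. Also
$\|\bar w_{l+1}+\dots+\bar w_{l+N}\|\to1$, and the same is true for every
subsequence. Lift $\bar w_l$ to a vector of $Z$ with norm at most
$\|\bar w_l\|+1/l$. Pass to a weakly convergent subsequence and subtract its
limit, which lies in $W$. This gives weakly null liftings $z_l\in Z$ with
\[
\limsup\|z_l\|\le2(2/N)^{1/p}<4N^{-1/p}.
\]
After passing to a further subsequence, there is a block sequence $(z_l')$ with
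$\|z_l-z_l'\|\to0$.

The vectors $y_l=z_{l+1}+\dots+z_{l+N}$ are weakly null, and
$\dist(y_l,W)\to1$. Choose $f_l\in W^\perp$ of norm one with $f_l(y_l)\to1$.
Along a subsequence, $f_l$ converges weakly to some $f\in W^\perp$, and then
$(f_l-f)(y_l)\to1$. For a sufficiently large $l$ in this subsequence, take
$x=z'_{l+1}+\dots+z'_{l+N}$, and let $x^*$ be the restriction of $f_l-f$ to a
long enough interval that starts at $R+1$.
\end{proof}

\noindent\textbf{Definition.} Let $m\in\N$ and $1<r<\infty$. A space has
\emph{property $(m,r)$} if it contains a family $(z_s)_{s\in[\N]^m}$, weakly
null when arranged in a sequence, such that for some constant $D$,
\[
D^{-1}\|(a_s)\|_{\ell_r}\le\Big\|\sum_{s\in P}a_sz_s\Big\|
\le D\|(a_s)\|_{\ell_r}
\]
for all separated $P\subseteq[\N]^m$ and all scalars $(a_s)_{s\in P}$.

\begin{prop}\label{exact}
If $d<\infty$, then $Q$ has property $(d+1,p)$ and $Q^*$ has property
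$(d+1,p')$.
\end{prop}

\begin{proof}
For each $N\ge2$, choose $x_N$ and $x_N^*$ as in Lemma \ref{average} with
$\delta=2^{-N}$, in such a way that their intervals are successive. Factorize
the $N$ summands of $x_N$, and write the sum of the first factors as $4^pu_N$.
Then $u_N$ is an average of $N$ successive vectors of $B_Y$, and $(u_N)$ is a
block family. By Proposition \ref{inner}(b), for every $\kappa$ there are sets
$F_\kappa$ of $n_\kappa$ indices, with $\min F_\kappa$ as large as we please,
such that $\|\sum_{N\in F_\kappa}u_N\|_Y\le4\theta_\kappa n_\kappa$. Applying
(\ref{upper}) to all the summands gives
\[
\Big\|\sum_{N\in F_\kappa}x_N\Big\|^p
\le4^p(4\theta_\kappa n_\kappa)^\lambda n_\kappa^{1-\lambda}
\le16^p\theta_\kappa^\lambda n_\kappa .
\]
Set
\[
y_\kappa=\theta_\kappa^{-\lambda/p}n_\kappa^{-1/p}\sum_{N\in F_\kappa}x_N,
\qquad
y_\kappa^*=\theta_\kappa^{\lambda/p}n_\kappa^{-1/p'}\sum_{N\in F_\kappa}x_N^* .
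\]
By Lemma \ref{average}(c), we may choose $F_1<F_2<\cdots$ so far out that there
are $z_\kappa\in Z$ and $z_\kappa^*\in W^\perp$ with
\begin{equation}\label{perturb}
\sum_\kappa\big(\|z_\kappa-y_\kappa\|+\|z_\kappa^*-y_\kappa^*\|\big)
\le\tfrac1{100}.
\end{equation}
We have $\|y_\kappa\|\le16$, $y_\kappa^*(y_\kappa)\ge1/2$, and
$y_\iota^*(y_\kappa)=0$ for $\iota\ne\kappa$.

Let $a$ and $b$ be supported in a set $P\in\cP$. By (\ref{upper}) and
(\ref{dual}),
\[
\Big\|\sum a_\kappa y_\kappa\Big\|\le16\|a\|_{\ell_p},\qquad
\Big\|\sum b_\kappa y_\kappa^*\Big\|\le3\|b\|_{\ell_{p'}} .
\]
By (\ref{perturb}), the same estimates hold for $z_\kappa$ and $z^*_\kappa$
with constants $17$ and $4$. Suppose in addition that
$\sum a_\kappa b_\kappa=\|a\|_{\ell_p}\|b\|_{\ell_{p'}}$. Then every
$a_\kappa b_\kappa$ is nonnegative, and
\begin{equation}\label{pairing}
\Big(\sum b_\kappa z_\kappa^*\Big)\Big(\sum a_\kappa z_\kappa\Big)
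\ge\Big(\frac12-\frac{4+16}{100}\Big)\|a\|_{\ell_p}\|b\|_{\ell_{p'}} .
\end{equation}

Consider the images of the $z_\kappa$ in $Q$, and the functionals on $Q$
induced by the $z_\kappa^*$. They inherit the upper estimates, and the pairing
in (\ref{pairing}) is unchanged. So (\ref{pairing}) yields the lower estimates
for both families. Finally, $(y_\kappa)$ and $(y_\kappa^*)$ are bounded block
sequences in reflexive spaces. By (\ref{perturb}), both families are therefore
weakly null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reach}]
Let $V$ be superreflexive with property $(m,r)$, where $m\ge2$. Singletons are
separated, so we may normalize the witnessing family $(z_s)$. Form an array
with rows
\[
\big(z_{s\cup\{l+\max s\}}\big)_{l\in\N},\qquad s\in[\N]^{m-1},
\]
listed in any order. These rows are normalized and weakly null. So a
subsequence of the columns generates an asymptotic model $E$, with a basis
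$(e_s)_{s\in[\N]^{m-1}}$. The space $E$ is superreflexive, and hence this basis
is weakly null.

If $P\subseteq[\N]^{m-1}$ is separated, then so is $\{s\cup\{l_s\}:s\in P\}$,
provided that all the $l_s$ are large enough. By (\ref{model}), the basis
$(e_s)$ therefore witnesses property $(m-1,r)$ in $E$.

Start from $Q$ or $Q^*$, as in Proposition \ref{exact}, and repeat this step
$d$ times. The basis of the last model witnesses property $(1,p)$ or $(1,p')$,
respectively. Every finite subset of $[\N]^1$ is separated. So this basis is
equivalent to the unit vector basis of $\ell_p$ or $\ell_{p'}$.
\end{proof}

The same spaces give a hereditary version of the separation of finite order
spreading models in \cite{AKT}. Recall that $(s_j)_{j=1}^n$ in $[\N]^k$ is a
\emph{plegma family} if $s_1(i)<\dots<s_n(i)$ for $i\le k$, and
$s_n(i)<s_1(i+1)$ for $i<k$. A bounded family $(x_s)_{s\in[\N]^k}$ generates
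$(e_j)$ as a \emph{$k$-spreading model} if
$\|\sum a_jx_{s_j}\|\to\|\sum a_je_j\|$ along plegma families as
$s_1(1)\to\infty$. By \cite{AKT}, every bounded family generates a
$k$-spreading model after restriction to $[M]^k$ for a suitable infinite set
$M$.

\begin{cor}
Let $d<\infty$. Every subquotient of $X$ has a $(d+1)$-spreading model
equivalent to the unit vector basis of $\ell_p$. None has such a $d$-spreading
model.
\end{cor}

\begin{proof}
Plegma families are separated, so the first statement follows from Proposition
\ref{exact}. Suppose that $(x_s)_{s\in[\N]^d}$ in $Q$ generates a $d$-spreading
model equivalent to the basis of $\ell_p$. Put $z_d(t)=x_{\{t(1),\dots,t(d)\}}$
if $t$ is strictly increasing, and $z_d(t)=0$ otherwise. Almost always
$(t_j)_{j=1}^n$ is a plegma family, so $\gamma_{z_d}(n)$ is equivalent to
$n^{1/p}$.

For $h=d,\dots,1$, let $z_{h-1}$ be the weak limit of $z_h$ along $\U$ in its
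last variable. Weak lower semicontinuity gives $n\|z_0\|\le\gamma_{z_d}(n)$, so
$z_0=0$. Each $z_h-z_{h-1}$ is a null $h$-family, and $Q\preceq_0X$. By Lemma
\ref{growth}(a),
\[
\gamma_{z_d}(n)\le\sum_{h=1}^d\gamma_{z_h-z_{h-1}}(n)=o(n^{1/p}),
\]
which is a contradiction.
\end{proof}

Taking $p=2$ in Corollary \ref{depth} gives spaces of any prescribed depth with
type $2$ and cotype $q$, for any given $q>2$. The construction depends on $q$,
and it does not decide the limiting case.

\medskip
\noindent\textbf{Question.} Is there a space of infinite depth that has type
$2$ and cotype $q$ for every $q>2$?

\end{document}
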